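# Instability of multi-pulses in KdV-type Hamiltonian equations, on the line and at all long periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parker and Sandstede found brief instability bubbles for periodic double pulses of reversible Hamiltonian equations of KdV type. They suggested that the instability disappears in the infinite-period limit. We prove that it does not. If one explicit constant is nonzero, well-separated multi-pulses on the line are spectrally unstable, and we compute the growth rate. We then describe the instability of periodic multi-pulses uniformly in the period and the Floquet exponent, and find the largest stable period of a double pulse. For the fifth-order KdV equation we verify all hypotheses by hand when $c\ge1$ or $1/4<c\le1/2$.

## 1. Introduction

### 1.1 Previous results

The model problem is
$$u_t=\partial_x(u_{xxxx}-u_{xx}+cu-u^2),\qquad c>\tfrac14. \tag{1.1}$$
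It has a sequence of double pulses. Half of them have a real unstable eigenvalue. The others have, to leading order, eigenvalues $\pm i\omega$ of negative Krein signature embedded in the essential spectrum. Buryak and Champneys [BC], following Gorshkov and Ostrovsky [GO], argued that these are stable. Chugunova and Pelinovsky [CP] state that they are spectrally stable. Parker and Sandstede [PS] regard the question as open.

The best periodic results I know are in [PS].

- When all distances between pulses differ by bounded amounts, the small eigenvalues are the zeros of a block determinant (Theorem 5.3).
- As the period of a double pulse grows, a co-periodic instability bubble forms (Theorem 5.10). Remark 5.11 extends this to any fixed number of bubbles.

Section 12 of [PS] makes two predictions. The first is that the bubbles eventually overlap, so that all longer periods are unstable. The second is that the growth rate nevertheless tends to zero, so that the double pulse on the line may be stable. We prove the first, with its sharp threshold, and disprove the second.

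The large-period theorems of Gardner [Ga] and Yang–Zumbrun [YZ] transfer an already known instability from a solitary wave to periodic waves. Courant's recent instability theorem [Co] concerns different waves, built from a bright and a dark soliton of a planar profile equation. These results do not decide either prediction.

### 1.2 Setting

Consider
$$u_t=\partial_xF(u),\qquad F(u)=P(\partial_x)u+N(u,u',\dots,u^{(2m-1)}).$$
Here $P$ is a real even polynomial of degree $2m$ with $P(0)=c>0$, and $N$ is smooth and vanishes to second order at $0$. We assume that $F$ is the variational derivative of a translation-invariant energy and commutes with $x\mapsto-x$. Thus $V(u)=F'(u)-P$ is a symmetric differential operator of order less than $2m$. The pairings $\langle f,g\rangle=\int fg$ and $d\cdot e$ are bilinear.

* **(H1)** The zeros of $P$ nearest the imaginary axis are four simple zeros $\pm\mu,\pm\bar\mu$, with $\mu=\alpha+i\beta$ and $\alpha,\beta>0$.
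* **(H2)** There is an even solution $q$ of $F(q)=0$ with $q=\operatorname{Re}(C_0e^{-\mu x})+O(e^{-(\alpha+\delta)x})$ as $x\to\infty$, where $C_0\ne0$ and $\delta>0$. The bounded solutions of $L_qv=0$, where $L_q=F'(q)$, are the multiples of $q'$.
* **(H3)** $M=\langle q,z\rangle>0$, where $z=\partial_cq$ is the even decaying solution of $L_qz=-q$.

These are the hypotheses of [PS]. The condition $C_0\neq0$ is implicit there, and is automatic if $m=2$.

Put $M_c=\int z$. Define the even polynomial $Q$ by $V(s)=sQ(\partial_x)+O(s^2)$ for constant functions $s$, and set
$$\mu_c=-\frac1{P'(\mu)},\qquad \mu_k=-\frac{Q(\mu)}{cP'(\mu)},\qquad \beta_c=\operatorname{Im}\mu_c,\qquad\beta_k=\operatorname{Im}\mu_k .$$
The constant that governs the instability is
$$\mathcal K=\frac{M_c}{c}+\frac{M_c\beta_c+M\beta_k}{\beta}. \tag{1.2}$$

Fix $n\ge2$ and $K_0>0$, and write $\varepsilon=e^{-\alpha\ell/2}$. An *$n$-pulse* is a decaying solution $U$ of $F(U)=0$ such that
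$$\Big\|U-\sum_{j=1}^nq(\cdot-x_j)\Big\|_{C^{2m}}\le K_0\varepsilon^2,\qquad \ell\le\ell_j:=x_{j+1}-x_j\le\ell+K_0 .$$
We normalize $\sum x_j=0$, and write $\mathbf x=(x_j)$ and $L=F'(U)$. Define $Z$, $s_j$ and a symmetric matrix $S$ by
$$Z(t)=\tfrac12C_0^2\mu P'(\mu)e^{-\mu t},\qquad s_j=\beta\operatorname{Im}Z(\ell_j),\qquad d\cdot Sd=-\sum_{j=1}^{n-1}s_j(d_{j+1}-d_j)^2 .$$
Such pulses exist with the $\ell_j$ near prescribed large zeros of $\operatorname{Re}Z$ [S97]. The sign of $s_j$ alternates from one zero to the next.

### 1.3 Results

**Theorem 1 (the line).** Assume (H1)–(H3), and let $U$ be an $n$-pulse with $\ell$ large. Then $S$ has $n-1$ nonzero eigenvalues, all simple and of size comparable to $\varepsilon^2$.

(a) A positive eigenvalue $M\omega^2$ of $S$, with $\omega>0$, gives a real eigenvalue $\omega(1+o(1))$ of $\partial_xL$ on $L^2(\mathbb R)$.

(b) A negative eigenvalue $-M\omega^2$, with $\omega>0$ and real unit eigenvector $e$, gives an eigenvalue $\lambda_0=\gamma+i\Omega$ of $\partial_xL$ on $L^2(\mathbb R)$. It satisfies $\Omega=\omega(1+o(1))$, $\gamma\ge0$, and
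$$\gamma=\frac{\omega^4}{4M}\Big(\mathcal K^2(e\cdot\mathbf x)^2+O(\ell)\Big).$$

(c) If $\mathcal K\ne0$, then $U$ is spectrally unstable. For a double pulse with $s_1>0$, we have $\omega^2=2s_1/M$ and
$$\gamma=\frac{\mathcal K^2}{8M}\,\omega^4\ell^2\,\big(1+O(1/\ell)\big).$$

For every $\Lambda\ge\ell^2$, §5.1 constructs a locally unique $\Lambda$-periodic solution $U_\Lambda$ close to $U$. For $n=2$ these waves form the long pitchfork arms of [PS]. Let $\Sigma(\Lambda,\theta)$ be the spectrum of $\partial_xF'(U_\Lambda)$ under the condition $v(x+\Lambda)=e^{i\theta}v(x)$. Define
$$\Phi(\tau)=\arccos(1-\tau)+\sqrt{\tau(2-\tau)}\quad(0<\tau\le2),\qquad\Phi(\tau)=\pi\quad(\tau\ge2).$$

**Theorem 2 (all long periods).** Let $\lambda_0$ be as in Theorem 1(b), with $\gamma\ge\varepsilon^4$. Such an eigenvalue exists whenever $\mathcal K\ne0$ and $S\le0$. Let $D=\{|\lambda-i\Omega|<\sigma\varepsilon\}$, with $\sigma>0$ small and fixed.

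There are real numbers $\varkappa=(\omega/c)(1+o(1))$ and $\varphi_0=o(1)$, independent of $\Lambda$ and $\theta$, with the following property. Put
$$\tau=\gamma\Lambda/c,\qquad \varphi\equiv\varkappa\Lambda-\theta-\varphi_0\pmod{2\pi},\quad|\varphi|\le\pi .$$
For each $\eta\in(0,1)$ and all sufficiently large $\ell$, the following hold **for all** $\Lambda\ge\ell^2$ **and all** $\theta$.

(a) If $|\varphi|\ge(1+\eta)\Phi(\tau)$, then $\Sigma(\Lambda,\theta)\cap D\subset i\mathbb R$.

(b) If $|\varphi|\le(1-\eta)\Phi(\tau)$ or $\tau\ge2+\eta$, then $\Sigma(\Lambda,\theta)\cap D$ has exactly one point $i\Omega+\gamma w$ with $\operatorname{Re}w>0$. It satisfies $|w-W|\le\eta\operatorname{Re}W$, where $W$ is the unique root with positive real part of
$$(W-1)e^{\tau W+i\varphi}=W+1. \tag{1.3}$$

(c) For fixed $U$, this eigenvalue tends to $\lambda_0$ as $\Lambda\to\infty$, uniformly in $\theta$.

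**Theorem 3 (the last stable period).** Let $n=2$, $s_1>0$ and $\mathcal K\neq0$, and suppose that $L_q$ has Morse index one. In case (a) of Theorem 2 with $\theta=0$, the whole spectrum $\Sigma(\Lambda,0)$ is imaginary. Consequently, as $\ell\to\infty$,
$$\sup\{\Lambda:\Sigma(\Lambda,0)\subset i\mathbb R\}\sim\frac{2c}{\gamma}\sim\frac{16Mc}{\mathcal K^2\omega^4\ell^2}.$$

**Theorem 4 (fifth-order KdV).** For every $c>1/4$, equation (1.1) has an even ground state, meaning a solution that minimizes $\langle Pu,u\rangle^3/(\int u^3)^2$ among even functions. Every such solution satisfies (H1)–(H3), and $L_q$ has Morse index one. Moreover, $\mathcal K>0$ for $c\ge1$ and $\mathcal K<0$ for $c\le1/2$.

Thus **all sufficiently separated double pulses of (1.1) built from a ground state are spectrally unstable when $c\in(\frac14,\frac12]\cup[1,\infty)$.** This contradicts the stability statement of [CP], and no result of that paper is used below. The growth rate has order $\ell^2e^{-2\alpha\ell}$, so it is easily missed in simulations.

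**Comparison with the bubbles of [PS].** For small $\tau$, Theorem 2 shows that the $j$-th co-periodic bubble is asymptotically a circle of radius $\sqrt{\gamma\omega/(\pi j)}$. This holds uniformly for $j=o(\omega/\gamma)$. The decay in $j$ stops when the radius becomes comparable to $\gamma$.

With $\ell=2X_0$, the first bubble has squared radius $\frac{\mathcal K^2}{2\pi M}\omega^5X_0^2$. The order agrees with [PS], but the constant printed there is $\frac{M_c^2}{2\pi M^2c}$. That expression is not invariant under rescaling $u$, and presumably stands for $\frac{M_c^2}{2\pi Mc^2}$. It also omits the second term of (1.2). This term comes from the quantities of size $\ell\varepsilon^2$ in (2.3) below.

**Scope and credit.** The results are spectral; nonlinear instability is not addressed. For $1/2<c<1$ the condition $\mathcal K\neq0$ remains a hypothesis.

The mechanism is a Fermi golden rule for an eigenvalue of negative Krein signature, known for Schrödinger equations [CPV]. We use bordered systems as in [SZ] and continuation across the essential spectrum as in [PW]. The matrix $S$ goes back to [S98].

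## 2. The linearization at $\lambda=0$

Constants $C,\delta>0$ depend only on $F,q,n,K_0$ and may change from line to line. For $f=q,z$, and for the functions $y,\chi$ introduced below, write $f_j=f(\cdot-x_j)$. Put
$$\rho_j=e^{-\alpha|x-x_j|},\qquad \rho=\max_j\rho_j,\qquad V=V(U),\qquad V_j=V(q_j).$$
The definition of an $n$-pulse and the stable manifold theorem give $U^{(i)}=O(\rho)$. For $j\ne l$ we therefore have, coefficientwise,
$$\rho_j\rho_l\le\varepsilon^2,\qquad V_j=O(\rho_j),\qquad V=O(\rho),\qquad V-\textstyle\sum V_j=O(\varepsilon^2). \tag{2.1}$$

Let $X_s^i$ have norm $\max_{r\le i}\|\rho^{-s}v^{(r)}\|_\infty$, and let $X_s=X_s^0$. Fix a real odd $\chi\in C_c^\infty$ with $\langle\chi,q'\rangle=1$. Write $g\cdot\chi=\sum g_j\chi_j$ and $\langle\chi,v\rangle=(\langle\chi_j,v\rangle)_j$.

**Lemma 1.** For $s\in\{0,\frac14,\frac12\}$, the map $(v,g)\mapsto(Lv-g\cdot\chi,\langle\chi,v\rangle)$ is an isomorphism $X_s^{2m}\times\mathbb C^n\to X_s\times\mathbb C^n$ with uniformly bounded inverse.

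*Proof.* By (2.1) we may replace $L$ by $L^0=P+\sum V_j$. The kernel of $P^{-1}$ decays like $e^{-\alpha|x|}$, so $P:X_s^{2m}\to X_s$ is uniformly invertible. Each $V_j$ is compact, so the map has index zero.

Suppose that $\|v\|+|g|=1$ and that the images tend to zero along a sequence with $\ell\to\infty$. A subsequence of $(v(\cdot+x_j),g_j)$ converges, locally in $C^{2m-1}$, to a bounded solution of $L_qv_*=g_*\chi$ with $\langle\chi,v_*\rangle=0$. Pairing with $q'$ gives $g_*=0$, and then (H2) gives $v_*=0$. Hence $g\to0$, and $V_jv\to0$ in $X_s$ for each $j$. Thus $Pv\to0$, a contradiction. ∎

The lemma shows that the bound $K_0\varepsilon^2$ in the definition of an $n$-pulse is no restriction. If $r=U-\sum q_j$ is merely small, adjust the centres so that $\langle\chi,r\rangle=0$. Then $L^0r=O(\varepsilon^2+\|r\|^2)$, so $r=O(\varepsilon^2)$.

Define $\psi_j$ and a matrix $A$ by
$$L\psi_j=\sum_lA_{lj}\chi_l,\qquad\langle\chi_l,\psi_j\rangle=\delta_{lj}.$$
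Then $A_{lj}=\langle\psi_l,L\psi_j\rangle$ is real and symmetric. Since $Lq_j'=(V-V_j)q_j'=O(\varepsilon^2)$, Lemma 1 gives
$$A=O(\varepsilon^2),\qquad|\psi_j-q_j'|\le C\min(\varepsilon^2,\rho^{1/2})\le C\varepsilon^{3/2}\rho^{1/8}. \tag{2.2}$$
Since $LU'=0$, the vector $d^0=\langle\chi,U'\rangle=\mathbf 1+O(\varepsilon^2)$ satisfies $Ad^0=0$.

**Lemma 2.** We have $|s_j|\asymp\varepsilon^2$, $A=S+O(\varepsilon^{2+\delta})$, and
$$\langle\psi_j,U\rangle=-\frac{\beta_c}\beta(A\mathbf x)_j+O(\varepsilon^2),\qquad\langle\psi_j,1\rangle=\frac{\beta_k}\beta(A\mathbf x)_j+O(\varepsilon^2). \tag{2.3}$$

*Proof.* **Tails.** Let $y$ be the even decaying solution of $L_qy=-V(q)1/c$. Note that $V(q)1=Q(\partial_x)q+O(e^{-2\alpha|x|})$ and $P(\partial_x)(xe^{-\mu x})=-P'(\mu)e^{-\mu x}$. Inverting $P$ gives, as $x\to\infty$,
$$z=-x\operatorname{Re}(C_0\mu_ce^{-\mu x})+O(e^{-\alpha x}),\qquad y=-x\operatorname{Re}(C_0\mu_ke^{-\mu x})+O(e^{-\alpha x}).$$
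These expansions, and that of $q$, may be differentiated.

The transform $\tilde q(\zeta)=\int qe^{-\zeta x}dx$ has a pole at $\mu$ with residue $-C_0/2$. Since $V(q)q'=-Pq'$,
$$\langle q',V(q)e^{-\mu x}\rangle=-\lim_{\zeta\to\mu}\zeta P(\zeta)\tilde q(\zeta)=\tfrac12C_0\mu P'(\mu).$$
Put $h_f(t)=\langle q',V(q)f(\cdot+t)\rangle$. The coefficients of $q'V(q)$ are $O(e^{-2\alpha|x|})$, so inserting the tails yields
$$h_q=\operatorname{Re}Z+O(e^{-(\alpha+\delta)t}),\qquad h_q'=-\operatorname{Re}(\mu Z)+O(e^{-(\alpha+\delta)t}),$$
$$h_z=-t\operatorname{Re}(\mu_cZ)+O(e^{-\alpha t}),\qquad h_y=-t\operatorname{Re}(\mu_kZ)+O(e^{-\alpha t}).$$
For $f=q,z,y$, reflection symmetry gives
$$H_j[f]:=\sum_{l\ne j}\langle q_j',V_jf_l\rangle=h_f(\ell_{j-1})-h_f(\ell_j)+O(\varepsilon^3),$$
where terms containing $\ell_0$ or $\ell_n$ are omitted.

**The gaps.** With $r=U-\sum q_l$, the profile equation gives
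$$0=\Big\langle q_j',\,N(U)-\sum_lN(q_l)-V_jr\Big\rangle .$$
The second entry differs from $\sum_{l\ne j}V_jq_l$ by $O(\varepsilon^2)$ everywhere. On $|x-x_j|\le\ell/4$ the difference is $O(\varepsilon^3)$, by Taylor expansion about $q_j$. Hence $H_j[q]=O(\varepsilon^{5/2})$. Summing over $j$ gives $\operatorname{Re}Z(\ell_j)=O(\varepsilon^{2+\delta})$.

Since $|Z(\ell_j)|\asymp\varepsilon^2$, it follows that $|s_j|\asymp\varepsilon^2$ and $h_q'(\ell_j)=s_j+O(\varepsilon^{2+\delta})$. Using $(S\mathbf x)_j=s_j\ell_j-s_{j-1}\ell_{j-1}$, we also get
$$H_j[z]=-\frac{\beta_c}\beta(S\mathbf x)_j+O(\varepsilon^2),\qquad H_j[y]=-\frac{\beta_k}\beta(S\mathbf x)_j+O(\varepsilon^2). \tag{2.4}$$

**The matrix.** Symmetry of $L$ gives $\langle\psi_j,Lq_l'\rangle=A_{jl}+O(\varepsilon^4)$. For $j\ne l$, (2.1) and (2.2) show that the left side is $\langle q_j',V_jq_l'\rangle+O(\varepsilon^3)$. This identifies the off-diagonal entries of $A$ with those of $S$, up to $O(\varepsilon^{2+\delta})$. The diagonal follows from $Ad^0=0$.

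**The moments.** We have
$$L\sum z_l=-U+\sum_{i\ne l}V_iz_l+O(\varepsilon^2),\qquad L\Big(\frac1c+\sum y_l\Big)=1+\sum_{i\ne l}V_iy_l+O(\varepsilon^2).$$
Pair with $\psi_j$. The left sides contribute $O(\varepsilon^2)$, because $A=O(\varepsilon^2)$. The double sums are uniformly $O(\ell\varepsilon^2)$, so there we may replace $\psi_j$ by $q_j'$. Terms with $i\ne j$ then contribute $O(\varepsilon^2)$ by (2.1). Thus $\langle\psi_j,U\rangle=H_j[z]+O(\varepsilon^2)$ and $\langle\psi_j,1\rangle=-H_j[y]+O(\varepsilon^2)$. Now use (2.4). ∎

The matrices $\varepsilon^{-2}S$ lie in a compact set of Jacobi matrices with nonzero off-diagonal entries. Such matrices have simple spectrum. Hence the eigenvalues of $S$, and those of $A$, are separated by at least $\delta\varepsilon^2$, and exactly one is zero.

## 3. A scattering problem

Let $|\lambda|\le C\varepsilon$, with $C$ any fixed constant. Let $\nu(\lambda)=\lambda/c+O(\lambda^3)$ be the small root of $\nu P(\nu)=\lambda$. The function $\nu$ is odd and real, and $\operatorname{Re}\nu$ has the sign of $\operatorname{Re}\lambda$.

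Partial fractions give a fundamental solution of $\partial_xP-\lambda$ that is analytic in $\lambda$:
$$G_\lambda(x)=-\nu'(\lambda)e^{\nu x}1_{x<0}+G_\lambda^{\rm f}(x).$$
The fast part $G^{\rm f}_\lambda$ and its derivatives off $x=0$ are $O(e^{-3\alpha|x|/4})$, uniformly on a fixed disc of $\lambda$. The sum $G_\lambda$ is $C^{2m-1}$.

Put $X=X_{1/4}$. Since $e^{|\nu x|}\le C\rho^{-1/16}$, convolution with $G_\lambda$ is uniformly bounded from $X$ to $X^{2m}_{-1/16}$. Differentiating the slow part produces a factor $\nu$, so
$$\partial_xG_\lambda=P^{-1}+O(\varepsilon)\quad\text{as maps }X\to X_{-1/16}^{2m-1}. \tag{3.1}$$

A *wave* is a pair
$$k=ae^{\nu x}+\lambda G_\lambda f,\qquad v=\frac{ae^{\nu x}}{P(\nu)}+\partial_xG_\lambda f,\qquad a\in\mathbb C,\ f\in X.$$
It satisfies $k'=\lambda v$ and $Pv-k=f$. Up to terms decaying like $e^{-\alpha|x|/4}$, $k$ equals $ae^{\nu x}$ at $+\infty$ and $be^{\nu x}$ at $-\infty$, where
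$$b=a-\lambda\nu'(\lambda)\int e^{-\nu x}f\,dx .$$

Given $(a,d,h)\in\mathbb C\times\mathbb C^n\times X$, we seek a wave and a vector $g\in\mathbb C^n$ with
$$Lv=k+h+g\cdot\chi,\qquad\langle\chi,v\rangle=d. \tag{3.2}$$
The first equation reads $f+Vv-g\cdot\chi=h$. By (3.1) and Lemma 1, there is a unique solution $(f,g)$. It is analytic in $\lambda$ and bounded by $C(|a|+|d|+\|h\|_X)$.

For $h=0$, write
$$g=E(\lambda)d+\mathbf B(\lambda)a,\qquad b=\mathbf C(\lambda)\cdot d+T(\lambda)a .$$
The formula for $b$ gives $T=1+O(\varepsilon)$. If also $g=0$, then $\partial_xLv=\lambda v$.

**Lemma 3.** The following expansions hold:
$$E=A-M\lambda^2+O(\ell\varepsilon^3), \tag{3.3}$$
$$Ed^0=\lambda\frac{\beta_c}\beta A\mathbf x-M\lambda^2\mathbf 1+O(\varepsilon^3), \tag{3.4}$$
$$\mathbf B=-\frac{\beta_k}\beta A\mathbf x-\lambda M_c\mathbf 1-\lambda^2\frac{M_c}c\mathbf x+O(\varepsilon^2). \tag{3.5}$$

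*Proof.* First take $d=0$ and $|a|+\|h\|_X\le1$. Pairing (3.2) with $\psi_j$ gives $g_j=-\langle\psi_j,k+h\rangle$. In $X_{-1/16}$ we have $k-ae^{\nu x}=O(\varepsilon)$ and $k-a=O(\ell\varepsilon)$. By (2.2) and integration by parts,
$$g_j=-\langle\psi_j,a+h\rangle+\lambda\langle q_j,v\rangle+O(\varepsilon^2).$$
Next, $Lz_j=-q_j+O(\varepsilon)$ in $X$. Also $\langle z_j,\chi_l\rangle=O(\ell\varepsilon^2)$ for all $l$; for $l=j$ it vanishes by parity. Hence $\langle q_j,v\rangle=-\langle z_j,k+h\rangle+O(\varepsilon)$, and
$$g_j=-\langle\psi_j,a+h\rangle-\lambda aM_c\Big(1+\frac{\lambda x_j}c\Big)-\lambda\langle z_j,h\rangle+O(\varepsilon^2). \tag{3.6}$$
Taking $(a,h)=(1,0)$ and using (2.3) proves (3.5).

The pair $(v,k)=(U',\lambda U)$ is a wave with $a=0$, because $U=G_\lambda(\partial_xP-\lambda)U$. It solves (3.2) with $d=d^0$, $g=0$ and $h=-\lambda U$. Add $\lambda$ times the solution with data $(0,0,U)$. Then (3.6) and (2.3) give (3.4).

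Likewise, $(q_l',\lambda q_l)$ solves (3.2) with $a=0$, $g=0$, $d_j=\delta_{jl}+O(\varepsilon^2)$ and $h=Lq_l'-\lambda q_l$. Here $\|h\|_X=O(\varepsilon)$. Subtracting the solution with data $(0,0,h)$ gives
$$(Ed)_j=\langle\psi_j,h\rangle+\lambda\langle z_j,h\rangle+O(\varepsilon^3)=A_{jl}-M\lambda^2\delta_{jl}+O(\ell\varepsilon^3),$$
since $\langle\psi_j,q_l\rangle=O(\ell\varepsilon^2)$. This proves (3.3). ∎

The growth rate is far below the accuracy of (3.3). An exact conservation law recovers it.

**Lemma 4.** Take solutions of (3.2) with $h=0$, one at $\lambda$ and one, marked by tildes, at $-\lambda$. Then
$$J\,(a\tilde a-b\tilde b)=\lambda\,(g\cdot\tilde d-\tilde g\cdot d),\qquad J=1+\frac{\nu P'(\nu)}{P(\nu)}=1+O(\varepsilon^2). \tag{3.7}$$

*Proof.* Let $[v,\tilde v]$ be the Lagrange bracket of $L$, so that $[v,\tilde v]'=vL\tilde v-\tilde vLv$. From $k'=\lambda v$ and $\tilde k'=-\lambda\tilde v$ we get
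$$\big(k\tilde k-\lambda[v,\tilde v]\big)'=\lambda\big(\tilde v\,g\cdot\chi-v\,\tilde g\cdot\chi\big).$$
At infinity the bracket becomes that of $P$, for which $[e^{\nu x},e^{-\nu x}]=-P'(\nu)$. Integrate over $\mathbb R$. ∎

Taking $a=0$, $\tilde a=1$ and $\tilde d=0$ gives
$$\mathbf C(\lambda)=\frac{\lambda\mathbf B(-\lambda)}{J\,T(-\lambda)}=O(\varepsilon^2). \tag{3.8}$$

## 4. Proof of Theorem 1

By Lemma 2, we may replace the eigenpair of $S$ by the corresponding eigenpair of $A$. This changes $e$ and $\omega/\varepsilon$ by $O(\varepsilon^\delta)$, which does not affect the statement.

**(a)** By (3.3) and Rouché's theorem, $\det E$ has a simple zero at $\omega(1+o(1))$. It is real by conjugation symmetry. The corresponding wave with $a=0$ and $g=0$ decays at both ends, since $\nu>0$.

**(b)** Let $\Pi$ be the orthogonal projection onto $e^\perp$, and let $D'=\{|\lambda-i\omega|\le3\sigma\varepsilon\}$. For small $\sigma$, the restriction of $\Pi E\Pi$ to $e^\perp$ has inverse $O(\varepsilon^{-2})$ on $D'$. So, given $a$ and $\mathsf d=e\cdot d$, there is a unique $d$ with $\Pi g=0$. Writing $g=\mathsf ge$, we obtain scalar analytic functions such that
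$$\mathsf g=\mathsf E\,\mathsf d+\mathsf Ba,\qquad b=\mathsf C\,\mathsf d+\mathsf Ta. \tag{4.1}$$

By (3.3), $\mathsf E=-M(\lambda^2+\omega^2)+O(\ell\varepsilon^3)$. Rouché's theorem and the maximum principle give
$$\mathsf E=(\lambda-\lambda_0)\,\mathsf m(\lambda),\qquad\lambda_0=i\omega+O(\ell\varepsilon^2),\qquad\mathsf m=-M(\lambda+i\omega)+O(\ell\varepsilon^2). \tag{4.2}$$

To compute $\mathsf B$, take $a=1$ and $\mathsf d=0$. Since $d^0\perp e$, we may write $d=-\frac{M_c}{M\lambda}d^0+d'$ with $d'\perp e$. Then (3.4) and (3.5) give
$$g=Ed'-\frac{M\beta_k+M_c\beta_c}{M\beta}A\mathbf x-\lambda^2\frac{M_c}c\mathbf x+O(\varepsilon^2).$$
The condition $\Pi g=0$ yields $d'=O(\ell)$, and so $e\cdot Ed'=O(\ell^2\varepsilon^3)$. Write $\lambda_0=\gamma+i\Omega$. Projecting on $e$ at $\lambda=i\Omega$ gives
$$\mathsf B(i\Omega)=\omega^2\big(\mathcal K\,e\cdot\mathbf x+O(1)\big). \tag{4.3}$$
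Also $d=O(\varepsilon^{-1})$, so (3.8) gives $\mathsf T=1+O(\varepsilon)$ on $D'$.

Write $f^\#(\lambda)=\overline{f(-\bar\lambda)}$. The conjugate of a solution at $-\bar\lambda$ is a solution at $-\lambda$. Insert (4.1) into (3.7) and compare coefficients:
$$\mathsf T\mathsf T^\#=1,\qquad\mathsf C=\frac\lambda J\,\mathsf T\mathsf B^\#,\qquad\mathsf E-\mathsf E^\#=\frac\lambda J\,\mathsf B\mathsf B^\#. \tag{4.4}$$
At $\lambda=i\Omega$ the last identity reads $-2i\gamma\operatorname{Im}\mathsf m=i\Omega|\mathsf B|^2/J$. By (4.2),
$$\gamma=\frac{|\mathsf B(i\Omega)|^2}{4M}\big(1+O(\ell\varepsilon)\big)\ge0 .$$
Together with (4.3), this is the stated formula.

At $\lambda_0$, the wave with $\mathsf d=1$ and $a=0$ solves $\partial_xLv=\lambda_0v$ and decays at $+\infty$. If $\gamma>0$, it decays at $-\infty$ because $\operatorname{Re}\nu>0$. If $\gamma=0$, then $\mathsf B=0$ there, so $b=\mathsf C=0$ and it decays as well.

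**(c)** By (a) we may assume $S\le0$. The eigenvectors in (b) then form an orthonormal basis of $\mathbf 1^\perp$. This space contains $\mathbf x$, and $|\mathbf x|^2\ge\ell^2/2$. Hence some eigenvector has $(e\cdot\mathbf x)^2\ge\ell^2/(2n)$, and for it $\gamma\ge\delta\ell^2\varepsilon^4$. For $n=2$ we have $(e\cdot\mathbf x)^2=\ell_1^2/2$. ∎

## 5. Proof of Theorem 2

Let $I=[-\Lambda/2,\Lambda/2]$, and write $\mathcal O$ for $O(e^{-\delta\Lambda})$. Because $\Lambda\ge\ell^2$, this notation absorbs fixed powers of $\varepsilon^{-1}$, $\Lambda$ and $e^{|\nu|\Lambda}$.

### 5.1 The periodic waves

The function $U^{\rm per}=\sum_{j\in\mathbb Z}U(\cdot+j\Lambda)$ satisfies $F(U^{\rm per})=O(e^{-\alpha\Lambda/2})$. Lemma 1 with $s=0$ holds on the circle, with the same proof. The corresponding matrix is $A+\mathcal O$, as one sees by periodizing the $\psi_j$.

The matrix $A$ has inverse $O(\varepsilon^{-2})$ on $(d^0)^\perp$. Hence the map
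$$(v,s)\mapsto\big(F'(U^{\rm per})v-s\,d^0\cdot\chi,\ d^0\cdot\langle\chi,v\rangle\big)$$
has inverse $O(\varepsilon^{-2})$. The contraction principle gives a solution $U_\Lambda=U^{\rm per}+v$ of $F(U_\Lambda)=s\,d^0\cdot\chi$ with $d^0\cdot\langle\chi,v\rangle=0$. It is unique in the ball of radius $\varepsilon^3$, and
$$\|U_\Lambda-U\|_{C^{2m}(I)}\le e^{-\alpha\Lambda/3}. \tag{5.1}$$
Translation invariance gives $0=\int_IF(U_\Lambda)U_\Lambda'=s(|d^0|^2+\mathcal O)$, so $s=0$.

Write $L_\Lambda=F'(U_\Lambda)$. The set $\Sigma(\Lambda,\theta)$ consists of eigenvalues, and it is symmetric under $\lambda\mapsto-\bar\lambda$. Indeed, for $\lambda\neq0$ the derivative of an adjoint eigenfunction is an eigenfunction for $-\bar\lambda$.

### 5.2 The dispersion relation

Let $\lambda\in D'$, and let $f$ be supported in $I$. We solve $k'=\lambda v$, $Pv-k=f$ on $I$ with the Floquet condition. Split the associated first-order system into its slow scalar component and its hyperbolic part.

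The hyperbolic part has a unique Floquet solution, obtained by summing translates. Hence
$$k=ae^{\nu x}+\lambda G_\lambda f+\lambda\sum_{j\ne0}e^{ij\theta}\big(G_\lambda^{\rm f}1_If\big)(x-j\Lambda). \tag{5.2}$$
The Floquet condition on the slow component is $b=ae^{\nu\Lambda-i\theta}$.

On $I$, the sum in (5.2) and its derivatives are $\mathcal O\|f\|_X$. Repeat the construction of §3 with (5.2) in place of a wave, and with $1_IV(U_\Lambda)$ in place of $V$. By (5.1), the linear system for $(f,g)\in X\times\mathbb C^n$ changes by $\mathcal O$ in norm, analytically in $\lambda$. We obtain (4.1) with coefficients $\mathsf E_\Lambda=\mathsf E+\mathcal O$, $\mathsf B_\Lambda=\mathsf B+\mathcal O$, and so on.

Thus $\lambda\in\Sigma(\Lambda,\theta)$ exactly when the equations $\mathsf g=0$ and $b=ae^{\nu\Lambda-i\theta}$ have a solution $(\mathsf d,a)\neq0$. By (4.4), $\mathsf E\mathsf T-\mathsf B\mathsf C=\mathsf T\mathsf E^\#$. The determinant condition is therefore
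$$\mathsf E\,e^{\nu\Lambda-i\theta}=\mathsf T\mathsf E^\#+\mathcal O .$$

Let $\vartheta=\log(-\mathsf T\mathsf m^\#/\mathsf m)$. It is $O(\ell\varepsilon)$ on $D'$ and imaginary on the imaginary axis. Cauchy's estimate gives $\vartheta'=O(\ell)$ on $D$. Put
$$i\varkappa=\nu(i\Omega),\qquad i\varphi_0=\vartheta(i\Omega),\qquad\lambda=i\Omega+\gamma w,\qquad\Theta(w)=\nu\Lambda-i\theta-\vartheta .$$
The eigenvalues in $D$ are then exactly the roots of
$$(w-1)e^{\Theta(w)}=w+1+R(w). \tag{5.3}$$
Here $\Theta$ is imaginary on the imaginary axis. After subtracting a multiple of $2\pi i$,
$$\Theta(0)=i\varphi,\qquad\Theta'=\tau(1+O(1/\ell)),\qquad|R|+|R'|=\mathcal O=o(\min(1,\tau)).$$
The $w$-disc has radius $\sigma\varepsilon/\gamma$, which is much larger than $1+\tau^{-1/2}$.

### 5.3 The roots

The next two steps apply both to (5.3) and to the model equation (1.3). In both, the root set is symmetric under $w\mapsto-\bar w$.

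**A bound on non-imaginary roots.** The function
$$\Xi=\operatorname{Re}\Theta+\log|w-1|-\log|w+1+R|$$
vanishes at roots away from $\pm1$. Where $|w\pm1|\ge\frac12$,
$$\partial_{\operatorname{Re}w}\Xi=\tau(1+o(1))+\operatorname{Re}\frac2{w^2-1}. \tag{5.4}$$
Let $r_0=C(1+\tau^{-1/2})$ with $C$ large. If $|\operatorname{Im}w|\ge r_0$, then (5.4) is positive between $w$ and $-\bar w$, so these cannot be two distinct roots. If $\operatorname{Re}w\ge r_0$, then $\Xi\ge\frac12\tau\operatorname{Re}w-3/|w|>0$. Thus non-imaginary roots satisfy $|w|\le2r_0$.

**Limits.** Take a sequence of such equations, with $\ell\to\infty$ in the case of (5.3). After passing to a subsequence, one of three cases occurs.

1. *$\tau\to\infty$.* Formula (5.4) excludes roots with $0<\operatorname{Re}w\le\frac12$. On compact subsets of $\operatorname{Re}w>0$, the function $w-1-e^{-\Theta}(w+1+R)$ tends to $w-1$. So there is exactly one root with positive real part, and it tends to $1$.

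2. *$(\tau,\varphi)$ converges, with limiting $\tau\in(0,\infty)$.* The equation converges locally uniformly to (1.3).

3. *$\tau\to0$ and $\varphi/\sqrt\tau\to\hat\varphi\in[-\infty,\infty]$.* Write the equation as $w(e^\Theta-1)=e^\Theta+1+R$, and put $\zeta=\sqrt\tau\,w$. If $\hat\varphi$ is finite, the limit is $\zeta(\zeta+i\hat\varphi)=2$, with roots $\frac12\big(-i\hat\varphi\pm\sqrt{8-\hat\varphi^2}\big)$. If $\hat\varphi$ is infinite, multiplication by $\sqrt\tau/(e^\Theta-1)$ gives the limit $\zeta=0$.

In cases 2 and 3, Hurwitz's theorem gives exactly one root near each simple limiting root. If the limiting root is imaginary, symmetry forces the nearby root to be imaginary.

**The model equation.** A multiple root of (1.3) satisfies $W^2=1-2/\tau$. For $\tau>2$ this would require $\operatorname{artanh}s=s/(1-s^2)$ with $s=|W|\in(0,1)$, which is impossible.

A point $W=iy$ is a root exactly when
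$$\tau y+2\operatorname{arccot}y\equiv-\varphi\pmod{2\pi}. \tag{5.5}$$
For $\tau\le2$, put $y_*=\sqrt{2/\tau-1}$. The left side of (5.5) equals $\Phi(\tau)$ at $y_*$ and $2\pi-\Phi(\tau)$ at $-y_*$. So multiple roots occur only on the curve $|\varphi|=\Phi(\tau)$, $\tau\le2$.

By case 2, the number of roots with positive real part is locally constant off this curve. The complement of the curve in the $(\tau,\varphi)$-cylinder has two components. On $\{|\varphi|>\Phi(\tau)\}$ the number is zero, by case 3 with $\varphi=\pi$. On the other component it is one, by case 1.

**Conclusion.** Suppose that (a) or (b) fails along a sequence with $\ell\to\infty$. In case 2, the margin $\eta$ keeps the limit off the critical curve. In case 3, it keeps $|\hat\varphi|$ away from $\sqrt8$, because $\Phi(\tau)\sim\sqrt{8\tau}$.

In every case, therefore, (5.3) and (1.3) eventually have the same number of roots with positive real part. When this number is one, the two roots have the same limit (after rescaling in case 3), and that limit has positive real part. This is a contradiction.

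Part (c) follows from (b) and $w-1=e^{-\Theta}(w+1+R)$. ∎

## 6. Proof of Theorem 3

Assume case (a) of Theorem 2, with $\theta=0$.

**An eigenfunction of negative energy.** Equation (5.3) has a root $w=iy$ with
$$\tau(1+y^2)\le2-\eta', \tag{6.1}$$
where $\eta'>0$ is independent of $\ell$ and $\Lambda$. To see this, argue along sequences as in §5.3. In case 2, the intermediate value theorem gives a solution of (5.5) with $|y|<y_*$. In case 3, one limiting root has $|\zeta|<\sqrt2$. Let $\lambda_*=i\Omega+i\gamma y$.

For $\lambda\in D'$, take the solution on $I$ from §5.2 with $(\mathsf d,a)=(-\mathsf B_\Lambda,\mathsf E_\Lambda)$. It has $g=0$ and $b=\mathsf T\mathsf E^\#+\mathcal O$, and at $\lambda_*$ it is a periodic eigenfunction $v_*$. As in Lemma 4,
$$\big(|k|^2-\lambda[v,\bar v]\big)'=2\operatorname{Re}\lambda\;(L_\Lambda v)\,\bar v .$$
At the endpoints of $I$, the fast part of the solution and the coefficients of $V(U_\Lambda)$ are $\mathcal O$. Hence
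$$2\operatorname{Re}\lambda\int_I(L_\Lambda v)\bar v=J_1(\lambda)\Big(|\mathsf Ee^{\nu\Lambda/2}|^2-|\mathsf T\mathsf E^\#e^{-\nu\Lambda/2}|^2\Big)+\mathcal O,$$
where $J_1$ is smooth and equals $J$ on the imaginary axis.

The remainder is a sum of products of analytic and antianalytic functions, so Cauchy's estimate allows us to differentiate it. The ratio of the two squares is $|e^\Theta(w-1)/(w+1)|^2$. Differentiating in $\operatorname{Re}\lambda$ at $\lambda_*$ and using (6.1) gives
$$\int_I(L_\Lambda v_*)\bar v_*=J\gamma|\mathsf m|^2\Big(\tau(1+y^2)(1+o(1))-2\Big)+\mathcal O<0 .$$

**Counting directions.** The operator $L_q$ has Morse index one and kernel spanned by $q'$, and $\langle L_q^{-1}q,q\rangle=-M<0$. It is therefore coercive in $H^m$ on $\{q,q'\}^\perp$ [GSS, Theorem 3.3].

Choose a partition $\xi_1^2+\xi_2^2=1$ on the circle, with $\xi_j=1$ within distance $\ell/4$ of $x_j$ and with derivatives $O(1/\ell)$. Then
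$$\int_I(L_\Lambda v)\bar v=\sum_j\langle(P+V_j)\xi_jv,\xi_j\bar v\rangle+o(1)\|v\|_{H^m}^2 .$$
If $v$ is orthogonal to $U_\Lambda,q_1,q_1',q_2'$, then the pairings of $\xi_jv$ with $q_j$ and $q_j'$ are $o(1)\|v\|$. So the form is positive definite on such $v$. Hence a subspace of $U_\Lambda^\perp$ on which the form is nonpositive has dimension at most three.

Eigenfunctions with $\lambda\ne0$ lie in $U_\Lambda^\perp$, because $L_\Lambda U_\Lambda'=0$. Any two eigenfunctions satisfy
$$(\lambda_1+\bar\lambda_2)\int_I(L_\Lambda v_1)\bar v_2=0 .$$
Suppose that an eigenfunction $v$ has $\operatorname{Re}\lambda\ne0$. Then $U_\Lambda',v_*,\bar v_*,v$ span a four-dimensional nonpositive subspace of $U_\Lambda^\perp$, which is impossible. Thus $\Sigma(\Lambda,0)\subset i\mathbb R$.

**The threshold.** Increasing $\Lambda$ by $2\pi/\varkappa$ takes $\varphi$ through $\pi$ and changes $\tau$ by $o(1)$. Since $\Phi(\tau)<\pi$ for $\tau<2$, stable periods occur near every fixed $\tau<2$. By Theorem 2(b), none occur for $\tau\ge2+\eta$. ∎

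## 7. Proof of Theorem 4

Here (H1) is immediate, $Q=-2$, and $\beta^2=(2\sqrt c-1)/4$. Integrating the equations for $q$ and $z$ gives $c\int q=\int q^2$ and $cM_c=2M-\int q$. With $p=c^{-1/2}\in(0,2)$, formula (1.2) becomes
$$\frac{c^3\mathcal K}{\int q^2}=\frac{2cM}{\int q^2}-1-\frac1{2(2-p)}. \tag{7.1}$$

The rescaling $q(x)=c\,q_{\rm new}(c^{1/4}x)$ turns $cM/\int q^2$ into $M/\int q^2$. From now on we therefore take
$$Pq=q^2,\qquad P=\partial_x^4-p\partial_x^2+1,\qquad t=\frac p{p+2}\in(0,\tfrac12).$$
Let $I_j=\int(q^{(j)})^2$ for $j\le2$, and let $I_3=\int q^3$. Testing the equation with $q$ and $xq'$ gives
$$I_0=5pI_1+11I_2,\qquad I_3=\tfrac{12}{11}I_0+\tfrac6{11}pI_1. \tag{7.2}$$

The squared $L^2$ norm of the kernel of $P^{-1}$ is
$$\kappa=\frac1{2\pi}\int\frac{d\xi}{(\xi^4+p\xi^2+1)^2}=\frac{3-t}{8\sqrt{p+2}} .$$
For any nonzero solution $q\in H^2$, consider the Birman–Schwinger operator $\mathcal T=P^{-1/2}qP^{-1/2}$. It has eigenvalues $1$ and $\frac12$, with eigenvectors $P^{1/2}q$ and $P^{1/2}q'$. By Young's inequality,
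$$\tfrac54\le\operatorname{tr}\mathcal T^2\le\kappa I_0. \tag{7.3}$$

**Existence.** Let $m_*>0$ be the infimum of $\langle Pu,u\rangle^3/(\int u^3)^2$ over even $u\in H^2$. Put $G=1+(1+t)^2/12$. The trial function $e^{-x^2/(3p+6)}$ gives
$$m_*^2\le\frac{27\pi}8(p+2)G^6. \tag{7.4}$$
The function $(3-t)G^2$ is convex on $[0,\frac12]$, and both endpoint values are below $3.526$. Hence
$$\kappa m_*\le0.4071\,(3-t)G^3\le1.436\,G<2. \tag{7.5}$$

Ekeland's principle gives an even minimizing sequence with $\langle Pu,u\rangle=\int u^3\to m_*$ and $Pu-u^2\to0$ in $H^{-2}$. Each term has $\|u\|_\infty\ge1$. Translating to a maximum point of $|u|$ and taking a weak limit gives a nonzero solution $q$.

If the translations were unbounded, evenness would produce two separating copies of $q$, so that $m_*\ge2I_3\ge2I_0$. This contradicts (7.3) and (7.5). So the untranslated sequence has a nonzero even weak limit, which is a solution with $I_3=m_*$.

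**A spectral gap.** Let $q$ be any even ground state, and put $s=I_3/(GI_0)$. The sharp Gagliardo–Nirenberg inequality [N], whose optimizer is $\operatorname{sech}^2$, states that $I_3^4\le\frac{36}{125}I_0^5I_1$. With (7.2) and (7.4) it gives
$$Gs-0.178\,t\,s^6\ge\tfrac{12}{11}.$$
The left side is increasing in $s\in[0,1]$ and convex in $t$. At $s=0.985$, its values for $t=0$ and $t=\frac12$ are below $1.068$ and $1.089$. Both are less than $\frac{12}{11}$, so $s>0.985$. By (7.5),
$$\kappa I_0\le1.436/0.985<1.46 .$$

By (7.3), all remaining eigenvalues of $\mathcal T$ have modulus at most $\sqrt{0.21}<\frac{11}{24}$. Now $L_q=P^{1/2}(1-2\mathcal T)P^{1/2}$. The operator $1-2\mathcal T$ has simple eigenvalues $-1$ and $0$, and is at least $\frac1{12}$ on their orthogonal complement. This proves (H2) and the claim about the Morse index. It also gives, for real even $r$,
$$-\frac{\langle r,q\rangle^2}{I_3}\le\langle L_q^{-1}r,r\rangle\le12\langle P^{-1}r,r\rangle. \tag{7.6}$$

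**Upper bound on $M$.** Taking $r=q$ gives $M\le I_0^2/I_3\le\frac{11}{12}I_0$. By (7.1), $\mathcal K<0$ when $p>7/5$. This includes all $c\le\frac12$.

**Lower bound on $M$.** Put $\zeta=q+\frac{1+t}4xq'$. Since $L_qq=-Pq$ and $L_q(xq')=4q''''-2pq''$,
$$r:=L_q\zeta+q=t(q''''+q'').$$
The inequality $(\xi^2-1)^2\le\xi^4+p\xi^2+1$ gives $\langle P^{-1}r,r\rangle\le t^2I_2$. Using (7.6) and then (7.2),
$$\begin{aligned}M&=\langle q+r,\zeta\rangle-\langle L_q^{-1}r,r\rangle\\&\ge\frac{7-t}8I_0-\frac{t(9+t)}8I_1+\Big(\frac{t(11+3t)}8-12t^2\Big)I_2\\&=\Big(\frac34+\frac{(1-t)^2}{80}\Big)5pI_1+\Big(\frac78-\frac{93}{88}t^2\Big)11I_2 .\end{aligned}$$
Both brackets are positive for $t\le\frac12$, which proves (H3).

If $c\ge1$, then $p\le1$ and $t\le\frac13$, so both brackets exceed $\frac34$. Hence $M>\frac34I_0$, and (7.1) gives $\mathcal K>0$. ∎

## References

[BC] A. V. Buryak, A. R. Champneys, On the stability of solitary wave solutions of the fifth-order KdV equation, *Phys. Lett. A* 233 (1997), 58–62.

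[Co] T. Courant, Instability of two-pulse periodic waves with long wavelength in some Hamiltonian PDEs, arXiv:2602.17317.

[CP] M. Chugunova, D. Pelinovsky, Two-pulse solutions in the fifth-order KdV equation: rigorous theory and numerical approximations, *Discrete Contin. Dyn. Syst. B* 8 (2007), 773–800.

[CPV] S. Cuccagna, D. Pelinovsky, V. Vougalter, Spectra of positive and negative energies in the linearized NLS problem, *Comm. Pure Appl. Math.* 58 (2005).

[Ga] R. A. Gardner, Spectral analysis of long wavelength periodic waves and applications, *J. Reine Angew. Math.* 491 (1997).

[GO] K. A. Gorshkov, L. A. Ostrovsky, Interactions of solitons in nonintegrable systems, *Physica D* 3 (1981), 428–438.

[GSS] M. Grillakis, J. Shatah, W. Strauss, Stability theory of solitary waves in the presence of symmetry I, *J. Funct. Anal.* 74 (1987).

[N] B. Sz.-Nagy, Über Integralungleichungen zwischen einer Funktion und ihrer Ableitung, *Acta Sci. Math. (Szeged)* 10 (1941).

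[PS] R. Parker, B. Sandstede, Periodic multi-pulses and spectral stability in Hamiltonian PDEs with symmetry, arXiv:2010.05728.

[PW] R. L. Pego, M. I. Weinstein, Eigenvalues, and instabilities of solitary waves, *Phil. Trans. R. Soc. A* 340 (1992).

[S97] B. Sandstede, Instability of localized buckling modes in a one-dimensional strut model, *Phil. Trans. R. Soc. A* 355 (1997).

[S98] B. Sandstede, Stability of multiple-pulse solutions, *Trans. Amer. Math. Soc.* 350 (1998).

[SZ] J. Sjöstrand, M. Zworski, Elementary linear algebra for advanced spectral problems, *Ann. Inst. Fourier* 57 (2007).

[YZ] Z. Yang, K. Zumbrun, Convergence as period goes to infinity of spectra of periodic traveling waves toward essential spectra of a homoclinic limit, *J. Math. Pures Appl.* 132 (2019).
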